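\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\sett}[2]{\left\{ #1 \, \, || \, \, #2 \right\}}

\title{On long additive MDS codes in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q=p^h$, with $p$ an odd prime.
An additive MDS code of dimension $k \geq 3$ over $\FF_q$ has length at most $q+k-2$.
We study the codes attaining this bound, without assuming that any of their projections is linear.
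If $k=3$, such a code gives rise to a family of planar functions, and we prove that it is equivalent to a Reed-Solomon code if and only if these functions are weakly regular.
All known planar functions are weakly regular, and for $p \geq 5$ it follows that the Dembowski-Ostrom conjecture implies Segre's theorem for pseudo-ovals.
If $k \geq 4$, we prove an unconditional divisibility condition.
In particular, the MDS conjecture holds for additive codes of dimension $4$ whenever $p \equiv 1 \pmod 3$ and $6 \nmid h$.
\end{abstract}

\section{Introduction}

A code with $q^k$ words of length $n$ over an alphabet of size $q$ has minimum distance at most $n-k+1$.
In case of equality it is called an MDS code, and we refer to $k$ as its dimension.
Evaluating the polynomials of degree less than $k$ on the projective line over $\FF_q$ yields the Reed-Solomon code, an MDS code with $n=q+1$.
For $q$ odd and $2 \leq k \leq q$, the \emph{MDS conjecture} predicts that no MDS code is longer.

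Much is known for linear codes.
Segre \cite{segreovals,segrecurve} proved for odd $q \geq 5$ that the conjecture holds if $k \leq 4$, and that the Reed-Solomon code is the only code with $k=3$ and $n=q+1$.
Ball \cite{ball} settled the conjecture over prime fields.
Recent preprints treat all fields of even order \cite{chenhuang}, and a range of dimensions linear in $q$ for fields of odd order \cite{fan}.

These proofs depend on the multiplication of $\FF_q$, and do not apply to additive codes.
For $q$ odd and $k \geq 3$, the general bound for additive MDS codes is
\begin{equation}
 \label{EqBush}
 n \leq q+k-2,
\end{equation}
which goes back to Bush \cite{bush} and Thas \cite{thas}.
Some small fields were dealt with in \cite{gamboa}, and non-linear examples of length roughly $q/h$, where $q=p^h$, can be found in \cite{pavese}.
One expects the longest additive MDS codes to be equivalent to linear codes.
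The general results in this direction \cite{cassethaswild,penttila,adriaensenball} assume that some projections of the code are already known to be linear.

Here we investigate the codes attaining (\ref{EqBush}) without such an assumption.
The required geometry is collected in \S \ref{SecGeom}.
In \S \ref{SecPlanar}, we show that if $k=3$, the codewords of weight $n-1$ with a given non-zero entry in a given position form the graph of a planar function.
We call these the \emph{planar functions of the code}.
Our main results, proved in \S \ref{SecMain}, are as follows.

\begin{thm}
 \label{ThmK=3}
 Let $C$ be an additive $(q+1,q^3,q-1)_q$ MDS code over $\FF_q$, with $q$ odd.
 Then $C$ is equivalent to a Reed-Solomon code if and only if all of its planar functions are weakly regular.
\end{thm}

\begin{thm}
 \label{ThmKLarge}
 Let $C$ be an additive $(n,q^k,n-k+1)_q$ MDS code over $\FF_q$, with $q=p^h$ and $p$ an odd prime.
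 Define
 \[
  e = \begin{cases} 2 & \text{if $h$ is odd,} \\ \frac{q-1}{p-1} & \text{if $h$ is even.} \end{cases}
 \]
 If some prime power $r<k$ divides $q-1$ but not $e$, then $n \leq q+k-3$.
 In particular, this bound holds in each of the following cases.
 \begin{enumerate}
  \item $k \geq 4$, $p \equiv 1 \pmod 3$, and $6 \nmid h$.
  \item $k \geq 5$, $p \equiv 1 \pmod 4$, and $4 \nmid h$.
 \end{enumerate}
\end{thm}

For $k=4$, the first case establishes the MDS conjecture for additive codes over these fields.
We are not aware of an earlier instance with $q$ odd, $k \geq 4$, and $h$ unbounded.

To our knowledge, all planar functions found so far are weakly regular.
By Theorem \ref{ThmK=3}, a non-classical pseudo-oval of odd order would therefore produce a planar function of a new kind.
Combining this theorem with the work of Adriaensen and Ball \cite{adriaensenball} gives the following.

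\begin{cor}
 \label{CorDO}
 Let $q \geq 5$ be odd, and suppose that every planar function on $\FF_q$ is weakly regular.
 This is the case if the Dembowski-Ostrom conjecture holds for $\FF_q$.
 Then every additive $(q+1,q^3,q-1)_q$ code over $\FF_q$ is equivalent to a Reed-Solomon code, and every additive MDS code of dimension $k \geq 4$ over $\FF_q$ has length at most $q+k-3$.
\end{cor}

We have not been able to prove weak regularity itself, so this falls short of an unconditional classification for $k=3$.
Theorem \ref{ThmKLarge} is unconditional, but it only reaches the conjectured bound $q+1$ when $k=4$.

\section{Preliminaries}
 \label{SecPrel}

Throughout, $p$ is an odd prime and $q=p^h$.
Vector spaces are over $\FF_p$ unless stated otherwise.
We write $V^*$ for the dual of $V$, and $X^\perp \subseteq V^*$ for the annihilator of a subspace $X$ of $V$.

An \emph{additive} $(n,M,d)_q$ code is an $\FF_p$-subspace of $\FF_q^n$ of size $M$ and minimum weight $d$.
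Two such codes are \emph{equivalent} if they differ by a permutation of the positions and an $\FF_p$-linear bijection of $\FF_q$ in each position.
The \emph{projection} of a code from a set of positions is obtained by keeping the codewords that vanish there, and deleting these positions.

Let $\zeta$ be a primitive complex $p$\textsuperscript{th} root of unity.
A function $\sigma$ on a vector space $X$ can be recovered from its Fourier transform:
\[
 \hat \sigma(\gamma) = \sum_{v \in X} \sigma(v) \zeta^{\gamma(v)}, \qquad
 |X| \, \sigma(v) = \sum_{\gamma \in X^*} \hat \sigma(\gamma) \zeta^{-\gamma(v)}.
\]
Let $\chi$ be the quadratic character of $\FF_p$, and let $g = \sum_{\alpha \neq 0} \chi(\alpha) \zeta^\alpha$ be the Gauss sum.
Then $|g|^2=p$, $g \equiv 1 \pmod{2\ZZ[\zeta]}$, and the automorphism $\zeta \mapsto \zeta^\alpha$ maps $g$ to $\chi(\alpha) g$.

\begin{res}[{see \cite{ksw}}]
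 \label{ResKSW}
 If $W \in \ZZ[\zeta]$ and $|W|^2 = q$, then $W = \pm \zeta^i g^h$ for some integer $i$.
\end{res}

Indeed, $p$ is totally ramified in $\ZZ[\zeta]$, so $W/g^h$ is an algebraic integer.
All of its conjugates have modulus $1$, which makes it a root of unity.

\begin{df}
 Let $Y$ and $Y'$ be vector spaces of dimension $h$.
 A function $f: Y \to Y'$ is \emph{planar} if $y \mapsto f(y+d)-f(y)$ is a bijection for each $d \neq 0$.
 It is moreover \emph{weakly regular} if for each non-zero linear form $u$ on $Y'$, any two of the sums
 \begin{equation}
  \label{EqWalsh}
  \sum_{y \in Y} \zeta^{u(f(y)) + w(y)}, \qquad w \in Y^*,
 \end{equation}
 differ by a factor which is a power of $\zeta$.
\end{df}

If the coordinates of a planar function are quadratic polynomials over $\FF_p$, then completing the square shows that it is weakly regular.
The \emph{Dembowski-Ostrom conjecture} \cite{dembowskiostrom} asserts that there are no other planar functions.
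It is open for $p \geq 5$.
For $p=3$ it was disproved by Coulter and Matthews \cite{coultermatthews}, but their examples are weakly regular as well \cite{hhkwx}.

\section{The geometry of additive MDS codes}
 \label{SecGeom}

\begin{df}
 Let $V$ be a vector space of dimension $kh$.
 A \emph{pseudo-arc} in $V$ is a family of $h$-dimensional subspaces, any $k$ of which span $V$.
 If $k=3$ and the family has $q+1$ elements, it is a \emph{pseudo-oval}.
\end{df}

Given an additive $(n,q^k,n-k+1)_q$ code $C$, let $V=C^*$, and let $X_a$ consist of the linear forms on $C$ that only depend on position $a$.
Then $X_1, \dots, X_n$ is a pseudo-arc.
Codewords are linear forms on $V$, and we may identify the entry in position $a$ with the restriction to $X_a$.
Two codes are equivalent if and only if their pseudo-arcs are isomorphic.
Projecting $C$ from position $a$ amounts to taking the images of the other elements in $V/X_a$, and lowers both $n$ and $k$ by one.
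Details can be found in \cite{gamboa} and \cite[\S 3]{adriaensenball}.
The Reed-Solomon code of dimension $3$ corresponds to the \emph{pseudo-conic}, whose elements are
\[
 X_\infty = \sett{(0,0,w)}{w \in \FF_q}, \qquad X_t = \sett{(w,tw,t^2w)}{w \in \FF_q}, \quad t \in \FF_q.
\]

Let $\mo$ be a pseudo-oval in $V$ with elements $X_a$, and let $Z$ be the set of non-zero vectors lying in an element of $\mo$.
The subspaces $X_a+X_b$, $a \neq b$, are the \emph{secants} of $\mo$.
The next lemma is classical, see \cite{thas} and \cite[\S 8.7]{paynethas}.
We include the short proof.

\begin{lm}
 \label{LmTangent}
 \begin{enumerate}
  \item The vectors of $X_a$, together with the vectors on no secant through $X_a$, form a subspace $T_a$ of dimension $2h$, called the \emph{tangent space} at $X_a$.
  We have $V = T_a \oplus X_b$ for all $b \neq a$.
  The non-zero elements of $T_a^\perp$ are the codewords that vanish in position $a$ only.
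  \item Every non-zero vector outside $Z$ lies in $0$ or $2$ tangent spaces.
 \end{enumerate}
\end{lm}

\begin{proof}
1. The other elements of $\mo$ map to $q$ pairwise complementary subspaces $Y_b$ of $V/X_a$.
Let $T$ consist of $0$ and the vectors in no $Y_b$, so that $|T|=q$.
A non-zero linear form on $V/X_a$ vanishes on at most one $Y_b$, hence exactly $q-1$ forms vanish on none of them.
For such a form $c$, the sum of $\zeta^{c(v)}$ equals $0$ over $V/X_a$ and $-1$ over each $Y_b \setminus \set 0$.
The sum over $T$ therefore equals $q$, so $c$ vanishes on $T$.
Thus at least $q$ forms vanish on $T$, which forces $T$ to be a subspace.
All claims follow.

2. Let $v \notin Z \cup \set 0$ lie in $\tau(v)$ tangent spaces.
For each $a$, either $v \in T_a$ or $v$ lies on exactly one secant through $X_a$.
Hence $\tau(v) \equiv q+1 \equiv 0 \pmod 2$.
For $b \neq a$ we have $T_a+T_b=V$, so $T_a \cap T_b$ has $q-1$ non-zero vectors, none of which is in $X_a$.
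The sum of $\tau(v)-1$ over the $q(q-1)$ vectors of $T_a \setminus X_a$ thus equals $q(q-1)$.
Every term is positive, so every term equals $1$.
\end{proof}

\begin{nt}
 For $v \neq 0$, let $s(v)+1$ be the number of tangent spaces containing $v$.
 Thus $s(v)=0$ if $v \in Z$, and $s(v) = \pm 1$ otherwise.
 In the latter case, the secants through $v$ involve disjoint pairs of elements, and their number is
 \begin{equation}
  \label{EqSecants}
  \frac{q-s(v)}2.
 \end{equation}
\end{nt}

\section{Pseudo-ovals and planar functions}
 \label{SecPlanar}

A pseudo-oval $\mo$ determines a point-line geometry $T(\mo)$.
Its points are the vectors of $V$, the cosets of the tangent spaces, and a symbol $\infty$.
Each coset $v+X_a$ is a line, whose points are its $q$ vectors and the coset $v+T_a$.
For each $a$ there is one more line, whose points are $\infty$ and the cosets of $T_a$.

\begin{res}[{\cite[\S 8.7]{paynethas}}]
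 \label{ResGQ}
 $T(\mo)$ is a generalised quadrangle of order $(q,q)$.
 In particular, a point which is not on a line $L$ is collinear with exactly one point of $L$.
\end{res}

Casse, Thas, and Wild \cite{cassethaswild} proved that a pseudo-oval of odd order is a pseudo-conic as soon as one projection of its code is equivalent to a linear code.
This was extended to smaller pseudo-arcs by Penttila and Van de Voorde \cite{penttila}.
We will need the following special case of a theorem for higher dimensions.

\begin{res}[{\cite[Theorem 1.2]{adriaensenball}}]
 \label{ResAB}
 Let $C$ be an additive MDS code over $\FF_q$ of dimension $4$ and length $n > \sqrt q + 4$.
 If the projections of $C$ from two different positions are equivalent to linear codes, then so is $C$.
\end{res}

Bagchi, Brouwer, and Wilbrink \cite{bbw} used binary codes to show that if one point of a generalised quadrangle of odd order is antiregular, then all points are.
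The first assertion of Lemma \ref{LmDifferences} below is an instance of this theorem for $T(\mo)$, and our proof is a Fourier version of the parity argument.
See also Steinke and Stroppel \cite{steinkestroppel}, who characterise the classical quadrangle by means of the planes that arise from planar functions.

Fix an element $X_b$ and a non-zero form $\gamma \in X_b^*$.
For each $t \neq b$, there is a unique $c_t \in T_t^\perp$ whose restriction to $X_b$ is $\gamma$.
These are the codewords of weight $q$ with entry $\gamma$ in position $b$.
Define
\[
 W_\gamma(x) = \sum_{t \neq b} \zeta^{c_t(x)}, \qquad x \in V.
\]

\begin{lm}
 \label{LmDifferences}
 The differences $c_t - c_{t'}$, $t \neq t'$, run exactly once through $X_b^\perp \setminus T_b^\perp$.
 Moreover, for every $u \in Z \setminus X_b$,
 \begin{equation}
  \label{EqFlat}
  W_\gamma(u) = \sum_{v \in X_b} s(u-v) \zeta^{\gamma(v)} = \pm g^h.
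 \end{equation}
\end{lm}

\begin{proof}
For $x \in V$ and $t \neq b$, there is a unique $v \in X_b$ with $x-v \in T_t$, and then $c_t(x) = \gamma(v)$.
Hence,
\begin{equation}
 \label{EqW}
 W_\gamma(x) = \sum_{v \in X_b} |\sett{t \neq b}{x-v \in T_t}| \, \zeta^{\gamma(v)}.
\end{equation}
We distinguish three cases, using Lemma \ref{LmTangent}.
\begin{itemize}
 \item If $x \in X_b$, then $|W_\gamma(x)| = q$.
 \item If $x \in T_b \setminus X_b$, then all coefficients in (\ref{EqW}) equal $1$, so $W_\gamma(x)=0$.
 \item If $x \notin T_b$, then $x+X_b$ contains exactly one vector $u$ of $Z$.
 It lies in one tangent space, and the other vectors of the coset lie in $0$ or $2$.
 Thus $W_\gamma(x) \equiv \zeta^{\gamma(x-u)} \pmod{2\ZZ[\zeta]}$.
\end{itemize}
For $d \in V^*$, let $\rho(d)$ be the number of ordered pairs $(t,t')$ with $c_t - c_{t'} = d$.
Define $\rho_0(0)=q$, $\rho_0(d)=1$ for $d \in X_b^\perp \setminus T_b^\perp$, and $\rho_0(d)=0$ elsewhere.
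Then $\hat \rho(x) = |W_\gamma(x)|^2$, whereas $\hat \rho_0(x)$ equals $q^2$, $0$, and $q$ in the three respective cases.
Therefore $\hat \rho \equiv \hat \rho_0 \pmod{2\ZZ[\zeta]}$.
Since $|V|$ is odd, Fourier inversion gives $\rho \equiv \rho_0 \pmod 2$.
As $\rho(0) \geq q$, it follows that $\rho \geq \rho_0$ everywhere.
Both functions have sum $q^2$, so $\rho = \rho_0$, which is the first assertion.

Now take $u \in Z \setminus X_b$.
The first equality in (\ref{EqFlat}) follows from (\ref{EqW}).
We have $|W_\gamma(u)|^2 = \hat \rho_0(u) = q$, so $W_\gamma(u) = \pm \zeta^i g^h$ by Result \ref{ResKSW}.
Both $W_\gamma(u)$ and $g$ are congruent to $1$ modulo $2$, hence so is $\zeta^i$.
This implies $\zeta^i=1$, since otherwise $1-\zeta^i$ has norm $p$.
\end{proof}

Write $T_b = X_b \oplus Y$ and $V = T_b \oplus Y'$.
By Lemma \ref{LmDifferences}, the rule $c_t|_Y \mapsto c_t|_{Y'}$ defines a planar function $Y^* \to (Y')^*$.
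The functions obtained for all choices of $b$ and $\gamma$ are the \emph{planar functions} of $\mo$ and of its code.
The sums (\ref{EqWalsh}) are the numbers $W_\gamma(u+w)$, with $u \in Y' \setminus \set 0$ and $w \in Y$.
Since $W_\gamma(x+v) = \zeta^{\gamma(v)} W_\gamma(x)$ for $v \in X_b$, the function is weakly regular if and only if
\begin{equation}
 \label{EqWR}
 W_\gamma(x)/W_\gamma(x') \text{ is a power of $\zeta$ whenever } x \notin T_b \text{ and } x-x' \in T_b.
\end{equation}
This does not depend on the choice of $Y$ and $Y'$.

Equation (\ref{EqFlat}) says that $v \mapsto s(u-v)$ describes a Paley type partial difference set or a skew Hadamard difference set in $X_b$.
The usual multiplier argument for such sets, see e.g.\ \cite{ma}, yields the following property of all pseudo-ovals of odd order.

\begin{lm}
 \label{LmHomogeneous}
 Let $u \in Z \setminus X_b$.
 Then $\sum_{v \in X_b} s(u-v) = 0$, and
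 \[
  s(u - \alpha v) = \chi(\alpha)^h s(u-v)
 \]
 for all $v \in X_b$ and all non-zero $\alpha \in \FF_p$.
\end{lm}

\begin{proof}
Put $\sigma(v) = s(u-v)$.
The coset $u+X_b$ misses $T_b$ and meets each of the other $q$ tangent spaces once, so $\hat \sigma(0) = 0$.
By (\ref{EqFlat}), every $\hat \sigma(\gamma)$ is thus an integer multiple of $g^h$.
Applying $\zeta \mapsto \zeta^\alpha$ gives $\hat \sigma(\alpha \gamma) = \chi(\alpha)^h \hat \sigma(\gamma)$, and the claim follows by Fourier inversion.
\end{proof}

\section{Proofs of the main theorems}
 \label{SecMain}

\subsection{The case $k \geq 4$}

Bruen and Silverman \cite{bruensilverman} obtained divisibility conditions for codes of length $q+k-1$ by counting.
At length $q+k-2$, the corresponding count is disturbed by the tangent spaces.
Lemma \ref{LmHomogeneous} controls their contribution in all projections simultaneously.

\begin{lm}
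 \label{LmDivisibility}
 Let $k \geq 3$, and let $e$ be as in Theorem \ref{ThmKLarge}.
 If a vector space of dimension $kh$ contains a pseudo-arc of size $q+k-2$, then $\frac{q-1}e$ divides $\binom{q+k-4}{k-1}$.
\end{lm}

\begin{proof}
Fix two elements $X_a$ and $X_b$, and a non-zero vector $u \in X_a$.
Let $I$ index the remaining $q+k-4$ elements.
For $B \subseteq I$, let $X_B$ be the span of the elements indexed by $B$.
If $|B|=k-1$, there is a unique $v \in X_b$ with $u-v \in X_B$, and $v \neq 0$ by the pseudo-arc property.
Let $\beta(v)$ be the number of $(k-1)$-subsets of $I$ that give rise to $v$.
Then
\begin{equation}
 \label{EqTotal}
 \sum_{v \in X_b \setminus \set 0} \beta(v) = \binom{q+k-4}{k-1}.
\end{equation}

For each $(k-3)$-subset $A$ of $I$, the projection from $A$ is a pseudo-oval.
Let $s_A$ be its function $s$.
For non-zero $v \in X_b$, the image of $u-v$ lies on the secant $X_a+X_b$ and in no element of this pseudo-oval.
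The other secants through it correspond to the $(k-1)$-sets $B$ with $A \subset B \subseteq I$ and $u-v \in X_B$.
Count the pairs $(A,B)$ using (\ref{EqSecants}).
This gives
\[
 \binom{k-1}2 \beta(v) = \sum_A \frac{q-2-s_A(u-v)}2.
\]

If $h$ is even, Lemma \ref{LmHomogeneous} shows that $\beta(\alpha v) = \beta(v)$ for all non-zero $\alpha \in \FF_p$.
Hence $p-1$ divides the sum (\ref{EqTotal}).
If $h$ is odd, let $\alpha$ be a non-square.
Then $s_A(u-\alpha v) = -s_A(u-v)$, so the integer $\beta(v) + \beta(\alpha v)$ does not depend on $v$.
Summing over $v$, we find that $q-1$ divides twice the sum (\ref{EqTotal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKLarge}]
Write $r = \ell^i$, with $\ell$ prime.
Note that $r \geq 3$, because $e$ is even.
Suppose that $n \geq q+k-2$.
By deleting elements and projecting, we obtain a pseudo-arc of size $q+r-1$ in dimension $(r+1)h$.
By Lemma \ref{LmDivisibility}, $\frac{q-1}e$ divides
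\[
 \binom{q+r-3}r = \frac{q-1}r \cdot \frac{q-2}{r-1} \cdot \prod_{j=1}^{r-2} \frac{q-1+j}j.
\]
Since $r$ divides $q-1$, all fractions on the right except the first have $\ell$-adic valuation zero.
It follows that $r$ divides $e$, a contradiction.

For the two special cases take $r=3$ and $r=4$, and note that $\frac{q-1}{p-1} \equiv h \pmod r$ if $p \equiv 1 \pmod r$.
\end{proof}

\subsection{The case $k=3$}

There are three steps.
We first show that weak regularity makes $s$ factorise on the secants.
From this we deduce that three lines of $T(\mo)$ have a transversal, and the transversals then provide the field.

\begin{lm}
 \label{LmSign}
 Suppose that all planar functions of $\mo$ are weakly regular.
 Then there exists a function $\eps: Z \to \set{1,-1}$ such that
 \begin{equation}
  \label{EqSign}
  s(u-v) = \eps(u) \eps(v)
 \end{equation}
 whenever $u,v \in Z$ lie in different elements of $\mo$.
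\end{lm}

\begin{proof}
Take $u,u' \in Z \setminus X_b$ with $u-u' \in T_b$.
By (\ref{EqFlat}) and (\ref{EqWR}), the quotient $W_\gamma(u)/W_\gamma(u')$ is both $\pm 1$ and a power of $\zeta$, so it equals $1$.
This holds for every non-zero $\gamma \in X_b^*$.
Fourier inversion, with Lemma \ref{LmHomogeneous} for $\gamma=0$, shows that
\begin{equation}
 \label{EqCoset}
 s(u-v) = s(u'-v) \quad \text{for all } v \in X_b.
\end{equation}

Let $K$ be the set of cosets $x+T_a$ with $x \notin T_a$, for all $a$.
Both $Z$ and $K$ split into $q+1$ classes of size $q-1$, one for each element of $\mo$.
Define three block matrices.
\begin{itemize}
 \item $U$ is the $K \times Z$ incidence matrix.
 Its diagonal blocks are zero, and its other blocks are permutation matrices.
 \item $S$ is the symmetric $Z \times Z$ matrix with zero diagonal blocks, and with entries $s(u-v)$ elsewhere.
 \item $R$ is the block diagonal $Z \times K$ matrix with entry $s(u-v)$ in row $v \in X_b$ and column $u+T_b$, where $u \in Z \setminus X_b$.
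 It is well-defined by (\ref{EqCoset}).
\end{itemize}
Then $S=RU$.
By Lemma \ref{LmHomogeneous}, the blocks of $S$, and hence those of $R$, have zero row and column sums.
Let $E \subset \mathbb R^Z$ and $F \subset \mathbb R^K$ consist of the vectors with sum zero on each class.
These real spaces have the same dimension, and from now on we restrict our matrices and their transposes to them.

The $(u,v)$ entry of $U^tU$ equals $q$ if $u=v$, it equals $0$ for distinct vectors in the same class, and it equals $1+s(u-v)$ otherwise.
So on $E$ we have
\[
 U^tU = qI+S, \qquad \text{that is,} \qquad (U^t-R)U = qI.
\]
Thus $U: E \to F$ is invertible, and $U(U^t-R) = qI$ on $F$.
In particular, $UR$ is self-adjoint.
Putting $M = RR^t$, we find that
\begin{equation}
 \label{EqQuadratic}
 S^2 = R(UR)U = RR^tU^tU = M(qI+S).
\end{equation}
Since $qI+S$ is invertible on $E$, this also shows that $M$ commutes with $S$.

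Let $\mu > 0$ be an eigenvalue of $M$, with eigenspace $E_\mu$.
As $M$ is block diagonal, $E_\mu$ has an orthonormal basis of vectors supported on single classes.
Hence $S$ has trace zero on $E_\mu$.
By (\ref{EqQuadratic}), the eigenvalues of $qI+S$ on $E_\mu$ are roots of
\[
 X^2 - (2q+\mu) X + q^2.
\]
Denote these roots by $\lambda > q$ and $\lambda' = q^2/\lambda$, and their multiplicities by $m$ and $m'$.
The trace condition $m(\lambda-q) + m'(\lambda'-q) = 0$ reduces to $m \lambda = m'q$.
Therefore $m$ and $m'$ are both positive, and $\lambda$ and $\lambda'$ are rational.
Being eigenvalues of an integer matrix, they are integers, and hence powers of $p$.
So $\mu = \lambda+\lambda'-2q$ is an integer, which is divisible by $p$ unless $\lambda'=1$.

The trace of $M$ is the number of non-zero entries of $R$, namely $(q+1)(q-1)^2$.
This is not divisible by $p$.
Thus $\lambda'=1$ and $\lambda=q^2$ for some $\mu$, and $S$ has an eigenvector $\eps$ with eigenvalue $q(q-1)$.
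Scale it so that $\max |\eps(u)| = 1$.
Each row of $S$ has exactly $q(q-1)$ non-zero entries, all equal to $\pm 1$.
So if $|\eps(u)|=1$, then $s(u-v)\eps(v) = \eps(u)$ for all $v$ outside the class of $u$.
Repeating this for those $v$ shows that $|\eps|=1$ everywhere, and (\ref{EqSign}) follows.
\end{proof}

The trace argument in the next proof is modelled on that of Benson \cite{benson} for automorphisms of generalised quadrangles.

\begin{lm}
 \label{LmTransversal}
 Suppose that $\eps: Z \to \set{1,-1}$ satisfies (\ref{EqSign}).
 Let $L_1, L_2, L_3$ be pairwise disjoint cosets of three different elements of $\mo$.
 Then some line of $T(\mo)$ meets each of the lines $L_1, L_2, L_3$.
\end{lm}

\begin{proof}
Put $\eta = \chi(-1)^h$.
By Lemma \ref{LmHomogeneous}, $\eps(-v) = \eta \eps(v)$.
Each line $L_i$ has $q$ points which are vectors and one point which is a coset of a tangent space.
No two of these three cosets are collinear.
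For points $P$ and $P'$ on the three lines, define
\[
 \omega(P,P') = \begin{cases}
  \eps(P'-P) & \text{if $P$ and $P'$ are vectors and } P'-P \in Z, \\
  1 & \text{if $P$ is a coset containing the vector $P'$,} \\
  \eta & \text{if $P'$ is a coset containing the vector $P$,} \\
  0 & \text{otherwise.}
 \end{cases}
\]
Then $\omega(P',P) = \eta \, \omega(P,P')$, and this is non-zero precisely for distinct collinear points.

Call $(P_1,P_2,P_3,P_4)$ a \emph{quadrilateral} if the points are distinct, cyclically consecutive points are collinear, and opposite points are not.
We claim that every quadrilateral satisfies
\begin{equation}
 \label{EqQuadrilateral}
 \omega(P_1,P_2) \, \omega(P_2,P_3) \, \omega(P_3,P_4) \, \omega(P_4,P_1) = 1.
\end{equation}
No two consecutive points are cosets, so we may assume that $P_1$ and $P_3$ are vectors.
If $P_2$ is a vector, then (\ref{EqSign}) gives
\[
 \omega(P_1,P_2) \, \omega(P_2,P_3) = \eta \, \eps(P_2-P_1) \, \eps(P_2-P_3) = \eta \, s(P_3-P_1).
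\]
If $P_2$ is a coset, then $P_3-P_1$ lies in a tangent space but not in $Z$, so the outer expressions both equal $\eta$.
The same applies to $P_4$, which proves (\ref{EqQuadrilateral}).

Let $G_{ij}$ be the matrix $(\omega(P,P'))_{P \in L_i, P' \in L_j}$ of order $q+1$.
For $i \neq j$ it is a signed permutation matrix by Result \ref{ResGQ}, and we claim that
\[
 G_{ii} G_{ij} = G_{ij} G_{jj}.
\]
Take $P \in L_i$ and $P' \in L_j$.
Let $N \in L_i$ be collinear with $P'$, and let $N' \in L_j$ be collinear with $P$.
The $(P,P')$ entries of the two sides are $\omega(P,N) \omega(N,P')$ and $\omega(P,N') \omega(N',P')$.
If $P$ and $P'$ are collinear, both are zero.
Otherwise $(P,N,P',N')$ is a quadrilateral, and they agree by (\ref{EqQuadrilateral}).
It follows that $G = G_{12} G_{23} G_{31}$ commutes with $G_{11}$.

Let $L_1$ be a coset of $X_b$, and put $\eps(0)=0$.
By (\ref{EqSign}), (\ref{EqFlat}), and Lemma \ref{LmHomogeneous}, the Fourier transform of $\eps|_{X_b}$ vanishes at $0$ and has modulus $\sqrt q$ elsewhere.
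Hence
\[
 \sum_{v \in X_b} \eps(v) = 0, \qquad \sum_{v \in X_b} \eps(v) \eps(v+d) = -1 \quad \text{for } d \in X_b \setminus \set 0.
\]
This means that $G_{11} G_{11}^t = qI$, so $G_{11}^2 = \eta q I$.
Therefore $(G G_{11})^2 \equiv 0 \pmod p$, and the trace of $G G_{11}$ is divisible by $p$.

Now suppose that no line meets $L_1$, $L_2$, and $L_3$.
Starting from $P_1 \in L_1$, pass successively to the collinear points $P_2 \in L_2$, $P_3 \in L_3$, and $P_4 \in L_1$.
If $P_4=P_1$, then $P_1,P_2,P_3$ are pairwise collinear, so they are on a line by Result \ref{ResGQ}, contrary to our assumption.
Hence $P_4 \neq P_1$.
Since $P_2$ and $P_3$ are each collinear with only one point of $L_1$, the four points form a quadrilateral.
By (\ref{EqQuadrilateral}), every diagonal entry of $G G_{11}$ equals $1$.
Its trace is then $q+1$, a contradiction.
\end{proof}

\begin{nt}
 Let $H = \FF_p^h$.
 For a linear map $A: H \to H$, define the subspaces
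 \[
  X(A) = \sett{(w,Aw,A^2w)}{w \in H}, \qquad X(\infty) = \sett{(0,0,w)}{w \in H}
 \]
 of $H^3$.
\end{nt}

\begin{lm}
 \label{LmNormalForm}
 Suppose that $\eps: Z \to \set{1,-1}$ satisfies (\ref{EqSign}), and let $X_1,X_2,X_3$ be any three elements of $\mo$.
 Then some isomorphism $V \to H^3$ maps them to $X(\infty)$, $X(0)$, $X(-I)$ respectively, and maps every other element to a subspace $X(A)$ with $A$ invertible.
\end{lm}

\begin{proof}
Write the vectors of $V = X_1 \oplus X_2 \oplus X_3$ as $(x,y,z)$.
Every other element has the form
\[
 X_t = \sett{(x,y,z)}{x = A_t y = B_t z},
\]
for linear bijections $A_t: X_2 \to X_1$ and $B_t: X_3 \to X_1$.
Define $q+1$ subspaces of dimension $2h$ by
\begin{align*}
 Y_1 &= \sett{(x,y,z)}{(0,y,-z) \in T_1}, & Y_2 &= \sett{(x,y,z)}{(-x,0,z) \in T_2}, \\
 Y_3 &= \sett{(x,y,z)}{(x,-y,0) \in T_3}, & Y_t &= \sett{(x,y,z)}{x + A_t y + B_t z = 0}.
\end{align*}
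Let $m(v)$ be the number of these subspaces that contain $v$.
We claim that $m(v) \geq 1$ for all $v$.

For $t \neq 3$, we have $(x,y,0) \in Y_t$ if and only if $(x,-y,0) \in X_3+X_t$.
Thus the $q+1$ subspaces meet $X_1+X_2$ in $h$-dimensional subspaces which partition its non-zero vectors.
By symmetry, $m(v)=1$ for every non-zero $v$ with a zero coordinate.

Now let $x$, $y$, and $z$ be non-zero.
Lemma \ref{LmTransversal} applies to
\[
 L_1 = (0,0,z) + X_1, \qquad L_2 = (x,0,0) + X_2, \qquad L_3 = (0,y,0) + X_3.
\]
A line meeting all three is a coset of some $X_t$.
If $t \notin \set{1,2,3}$, it meets each $L_i$ in a vector $P_i$.
The vectors $P_2-P_3$, $P_3-P_1$, and $P_1-P_2$ lie in $X_t$, and have first coordinate $x$, second coordinate $y$, and third coordinate $z$ respectively.
Their first coordinates are therefore $x$, $A_t y$, and $B_t z$.
These add up to zero, so $(x,y,z) \in Y_t$.
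If $t=3$, the line meets $L_1$ and $L_2$ in vectors, so it equals $(x,0,0)+X_3$.
It meets $L_3$ in a coset of $T_3$, so $(x,y,z) \in Y_3$.
The cases $t=1$ and $t=2$ are analogous, and the claim is proved.

The sum of any two of the subspaces $Y_t$ properly contains $X_1+X_2$, and each $Y_t$ projects onto $X_3$.
So any two of them span $V$, and they meet in dimension $h$.
Counting gives
\[
 \sum_{v \neq 0} (m(v)-1) = q(q-1), \qquad \sum_{v \neq 0} m(v)(m(v)-1) = (q+1)q(q-1).
\]
Hence $\sum_{v \neq 0} (m(v)-1)(q+1-m(v)) = 0$, and $m$ only takes the values $1$ and $q+1$.
The intersection of all $Y_t$ thus has dimension $h$, and none of its non-zero vectors has a zero coordinate.
We can therefore identify $X_1$, $X_2$, and $X_3$ with $H$ in such a way that this intersection is $\sett{(w,w,w)}{w \in H}$.
Then $B_t = -I-A_t$, and
\[
 X_t = \sett{(A_t B_t w, B_t w, A_t w)}{w \in H}.
\]
The map $(x,y,z) \mapsto (-y-z, \, z, \, -x-z)$ sends $X_t$ to $X(A_t)$, and $X_1,X_2,X_3$ to $X(\infty),X(0),X(-I)$.
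\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmK=3}]
Let $\mo$ be the pseudo-oval of $C$.
First let $\mo$ be the pseudo-conic.
Its stabiliser is transitive on its elements, so it suffices to consider $b=\infty$.
The forms $c_t$ are then
\[
 (x_0,x_1,x_2) \mapsto \mathrm{Tr}_{q/p} \big( \delta (x_2 - 2t x_1 + t^2 x_0) \big),
\]
for a fixed non-zero $\delta \in \FF_q$.
So the planar functions are quadratic, and hence weakly regular.

Conversely, suppose that all planar functions of $\mo$ are weakly regular.
By Lemmas \ref{LmSign} and \ref{LmNormalForm}, we may assume that $\mo$ consists of $X(\infty)$ and the subspaces $X(A)$, $A \in \mathcal S$, where $\mathcal S$ consists of $0$ and $q-1$ invertible maps.
As $X(\infty)$, $X(A)$, and $X(A')$ span $H^3$ for $A \neq A'$, the differences of these maps are invertible too.
Thus $\mathcal S w = H$ for every $w \neq 0$.
For any pseudo-oval of this form, the tangent spaces at $X(\infty)$ and $X(0)$ are $0 \times H \times H$ and $H \times H \times 0$.

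Fix a non-zero $B \in \mathcal S$, and apply Lemma \ref{LmNormalForm} to $X(\infty)$, $X(0)$, $X(B)$.
The resulting automorphism of $H^3$ fixes $X(\infty)$, $X(0)$, and the two tangent spaces above.
It is therefore block diagonal, say with blocks $D_0, D_1, D_2$.
It maps each $X(A)$, $A \in \mathcal S \setminus \set 0$, to some $X(A')$.
This means that $D_1 A = A' D_0$ and $D_2 A^2 = A' D_1 A$, whence
\[
 D_2 A = D_1 A D_0^{-1} D_1.
\]
For $A=B$ we have $A'=-I$, so $D_0^{-1} D_1 = -B^{-1}$ and $D_2 = -D_1 B^{-1}$.
The displayed equation becomes $B^{-1} A = A B^{-1}$.
We conclude that the elements of $\mathcal S$ commute.

Consider the commutative ring generated by $\mathcal S$, and fix $w \neq 0$.
An element of this ring that annihilates $w$ also annihilates $\mathcal S w = H$.
So the ring has at most $q$ elements, and it coincides with $\mathcal S$.
Hence $\mathcal S$ is a field of order $q$, over which $H$ has dimension one, and $\mo$ is a pseudo-conic.
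\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDO}]
The first claim is immediate from Theorem \ref{ThmK=3}.
If the second claim fails, then by deleting positions and projecting we obtain an additive MDS code of dimension $4$ and length $q+2$.
Its projection from any position is equivalent to a Reed-Solomon code.
By Result \ref{ResAB}, it is equivalent to a linear code, which contradicts Segre's bound \cite{segrecurve}.
\end{proof}

\end{document}
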